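\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fo}{\mathfrak{o}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Bc}{\mathbf{c}}
\newcommand{\Bw}{\mathbf{w}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ud}{\,\mathrm{d}}
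\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Theta periods and unitary periods]{Symmetric Cube Theta Periods and Unitary Periods on the Cubic Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a number field containing the cube roots of unity, the period of a cusp form on $\SL_2$ against the theta function of the symmetric cube detects the lifts from the three-fold cover, by a theorem of D. Ginzburg, S. Rallis and D. Soudry. The period is defined over every number field $F$, whereas the cover is not. In this paper, we determine what the period detects when $F$ has no primitive cube root of unity, for instance when $F=\BQ$. Apart from certain dihedral cases, it detects the near equivalence classes whose base change to $F(\sqrt{-3})$ comes from a cusp form on the three-fold cover with a non-zero period over a special unitary group. The proof is a comparison of two relative trace formulae, for which we establish the transfer at all places and the fundamental lemma for the full Hecke algebra.
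\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The lifting of automorphic forms from covering groups to linear groups begins with the work of G. Shimura \cite{Shi73} on forms of half-integral weight. J.-L. Waldspurger \cite{Wal80} described the image of this lifting by a toric period, and H. Jacquet \cite{Jac87} recovered that description by comparing a relative trace formula with the Kuznetsov formula of the double cover. Liftings from the higher covers of $\GL_2$ were constructed by Y. Flicker \cite{Fli80}.

For the three-fold cover of $\SL_2$, the period was found by D. Ginzburg, S. Rallis and D. Soudry \cite{GRS97}, by means of a dual pair in $G_2$. The symmetric cube embeds $\SL_2$ in $\Sp_4$, and the metaplectic double cover splits over the image. Hence a theta function $\theta$ on $\Sp_4$ gives a period
\begin{equation}\label{eq_period}
\int_{\SL_2(F)\backslash\SL_2(\BA)}\theta(\Sym^3g)\,\overline{f(g)}\ud g .
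\end{equation}
They proved that a cuspidal representation is a cubic Shimura lift precisely when this period does not vanish on it. Z. Mao and S. Rallis \cite{MR99} gave a second proof with a relative trace formula. Their fundamental lemma rests on an identity of W. Duke and H. Iwaniec \cite{DI93} between cubic exponential sums and Kloosterman sums twisted by a cubic character. More recently, S. Friedberg and O. Offen \cite{FO22,FO25} proved the fundamental lemma for an analogous comparison on $\mathrm{PGL}_3$.

In all of these works on the cubic cover, $F$ contains the cube roots of unity, since otherwise the cover does not exist. The period \eqref{eq_period} needs no such assumption, and neither do the cubic exponential sums that appear in its trace formula. (For the analytic theory of these sums, see R. Livn\'e and S. J. Patterson \cite{LP02} and the recent preprint \cite{Cub26}.) This raises the problem of finding what \eqref{eq_period} detects over the remaining fields, the first of which is $\BQ$. To our knowledge, no answer was known over any such field.

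We show that the answer is a period on the cubic cover over $E=F(\sqrt{-3})$. The Galois involution of $E/F$ inverts the cube roots of unity, and as a result the cover of $\SL_2(\BA_E)$ splits canonically over every special unitary group of $E/F$ in two variables. We compare \eqref{eq_period} with the periods over these subgroups. The trace formula on the cover is a metaplectic version of the one used by Y. Ye \cite{Ye89} for quadratic base change. If $E$ is replaced by $F\times F$, the unitary period becomes the Petersson inner product and one returns to the comparison of Mao and Rallis.

\subsection{Periods, transfer and the fundamental lemma}

Let $F$ be a number field with $\sqrt{-3}\notin F$, let $E=F(\sqrt{-3})$, and let $G=\SL_2$. For a non-trivial character $\psi$ of $F\backslash\BA$, let $\omega_\psi$ be the Weil representation of $G(\BA)$ on $\CS(\BA^2)$ obtained through $\Sym^3$, and put
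\[
\theta_\Phi(g):=\sum_{(a,b)\in F^2}\omega_\psi(g)\Phi(a,b).
\]
We say that a cuspidal representation $\pi$ of $G(\BA)$ has a \emph{non-zero theta period} if $\langle\theta_\Phi,f\rangle\neq0$ for some $\psi$, some $\Phi$ and some $f\in\pi$.

Let $\wt G(\BA_E)$ be the three-fold cover of $G(\BA_E)$. A genuine cuspidal representation $\wt\pi$ of $\wt G(\BA_E)$ is called \emph{distinguished} if
\[
\int_{H(F)\backslash H(\BA)}\wt f(h)\ud h\neq0
\]
for some $\wt f\in\wt\pi$ and the special unitary group $H$ of some non-degenerate Hermitian form on $E^2$. The splitting over $H(\BA)$ is described in Section \ref{ssec_cover}.

By a \emph{parameter} we mean a family $c=(c_w)$ of non-zero complex numbers, each taken up to inversion, indexed by almost all finite places $w$ of $E$. Families that agree almost everywhere are identified. The Satake parameters of $\wt\pi$, normalized in Section \ref{ssec_hecke}, form a parameter $c(\wt\pi)$. If $\pi$ has Satake parameters $c_v(\pi)$, the parameter $c_E(\pi)$ of its base change has components $c_v(\pi)^{[E_w:F_v]}$ for $w\mid v$. We call $c$ \emph{regular} if $c_w\notin\{1,q_w^{\pm1}\}$ for infinitely many places $w$ that are inert over $F$.

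\begin{thm}\label{thm_main}
For a regular parameter $c$, the following are equivalent.
\begin{itemize}
\item[(1)] There is an irreducible cuspidal representation $\pi$ of $G(\BA)$ with $c_E(\pi)=c$ that has a non-zero theta period.
\item[(2)] There is an irreducible genuine cuspidal representation $\wt\pi$ of $\wt G(\BA_E)$ with $c(\wt\pi)=c$ that is distinguished.
\end{itemize}
\end{thm}

\begin{rmk}
The parameter $c_E(\pi)$ is regular for every non-dihedral $\pi$ (Lemma \ref{lem_regular}). Over every $F$ as above, infinitely many regular parameters satisfy the two conditions (Proposition \ref{prp_exist}). We do not treat the irregular parameters. They include those of the representations induced from $E$, whose base change is not cuspidal.
\end{rmk}

The theorem is deduced from two local results. Fix $\delta\in F^\times$, and consider the polynomial and the quadric
\[
P(b):=b^3-3\delta b,\qquad
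X_\delta:=\left\{\begin{pmatrix}z&d\\a&\overline z\end{pmatrix}\ \middle|\ a,d\in F,\ z\in E,\ \Nm z-ad=\delta\right\}.
\]
We write the points of $X_\delta$ as $(a,z,d)$. For a place $v$ of $F$, let $\CS(\wt X_{\delta,v})$ be the space of genuine Schwartz functions on the preimage of $X_\delta(F_v)$ in the three-fold cover of $\GL_2(E_v)$. We view them as functions on $X_\delta(F_v)$ through Kubota's section. For $\Phi\in\CS(F_v^2)$, $\phi\in\CS(\wt X_{\delta,v})$ and $a\in F_v^\times$, the regular orbital integrals are
\begin{align*}
I(a,\Phi)&:=\int_{F_v}\Phi(a,b)\,\psi\!\left(\frac{P(b)}{a}\right)\ud b,\\
J(a,\phi)&:=\frac1{|a|}\int_{E_v}\phi\!\left(a,z,\frac{\Nm z-\delta}{a}\right)\psi\!\left(\frac{\delta\tr z}{a}\right)\ud z .
\end{align*}
Each $z_0\in F_v$ with $z_0^2=\delta$ also gives the singular orbital integrals
\[
I_{z_0}(\Phi):=\Phi(0,-z_0),\qquad
J_{z_0}(\phi):=\frac1{|2z_0|}\int_{F_v}\phi(0,z_0,y)\,\psi(z_0y)\ud y .
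\]

\begin{dfn}
The functions $\Phi$ and $\phi$ \emph{match} if $I(a,\Phi)=J(a,\phi)$ for all $a$ and $I_{z_0}(\Phi)=J_{z_0}(\phi)$ for all $z_0$.
\end{dfn}

\begin{thm}\label{thm_transfer}
Let $v$ be any place of $F$. Every compactly supported $\Phi\in\CS(F_v^2)$ matches some $\phi\in\CS(\wt X_{\delta,v})$, and every compactly supported $\phi$ matches some $\Phi$.
\end{thm}

Call a finite place $v$ \emph{good} if $v\nmid6$, $\psi_v$ is unramified and $\delta$ is a unit at $v$. At such a place there are basic functions $\Phi_0$ and $\phi_0$. There is also a homomorphism $\lambda:\wt\CH_v\to\CH_v$ from the spherical Hecke algebra of $\wt G(E_v)$ to that of $G(F_v)$, which combines the Shimura correspondence with base change.

\begin{thm}\label{thm_fl}
Let $v$ be good. Then $\lambda(h)\Phi_0$ and $h\phi_0$ match for every $h\in\wt\CH_v$.
\end{thm}

\begin{rmk}
At the split places, Theorem \ref{thm_fl} is a form of the fundamental lemma of \cite{MR99}. We prove it there as well, because the global argument needs one normalization at all places. For $F=\BQ$ and $\delta=1$, the case of the unit element says that, for every positive integer $n$ prime to $6$,
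\[
\sum_{b\bmod n}e^{2\pi i(b^3-3b)/n}
=\sum_{\substack{z\in\Fo_E/n\Fo_E\\ \Nm z\equiv1}}\left(\frac zn\right)_{\!3}e^{2\pi i\tr z/n}.
\]
For a prime $n\equiv1\bmod 3$ this is an instance of the identity in \cite{DI93}.
\end{rmk}

\subsection{The organization of the paper}

Section \ref{sec_pre} collects explicit formulae for the Weil representation, the cubic cover and the Hecke operators. Theorem \ref{thm_transfer} is proved in Section \ref{sec_transfer}, where we show that the phases of the two orbital integrals have the same normal form at their critical points. Section \ref{sec_fl} contains the proof of Theorem \ref{thm_fl}, first for the unit element and then for all Hecke elements, at inert and at split places. In Section \ref{sec_global} we compare the two trace formulae and deduce Theorem \ref{thm_main}.

\subsection{Notations}
\begin{itemize}
\item $\BA$ and $\BA_E$ are the adele rings of $F$ and $E$. The conjugation, norm, trace and quadratic character of $E/F$ are $z\mapsto\overline z$, $\Nm$, $\tr$ and $\eta$. We put $E_v=E\otimes_FF_v$, and we fix an embedding of $\mu_3\subset E^\times$ in $\BC^\times$.
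\item The measure on $F_v$ is self-dual for $\psi_v$. On $E_v$ we take $\ud z=\ud z_+\ud z_-$, where $z=z_++z_-\sqrt{-3}$.
\item At a finite place $v$, we write $\Fo$, $\Fp=\varpi\Fo$, $\kappa$ and $q$ for the ring of integers of $F_v$, its maximal ideal, the residue field and its cardinality, and $\Fo_{E_v}$ for the integers of $E_v$. For a place $w$ of $E$ we use $\Fo_w$, $\kappa_w$ and $q_w$.
\item $(\cdot,\cdot)_w\in\mu_3$ is the cubic Hilbert symbol of $E_w$, and $(\cdot,\cdot)=\prod_{w\mid v}(\cdot,\cdot)_w$ on $E_v^\times$. It is trivial when $v$ is Archimedean, and $(-1,y)=(y,y)=1$. Since conjugation inverts $\mu_3$,
\begin{equation}\label{eq_conj}
(\overline x,\overline y)=(x,y)^{-1}.
\end{equation}
In particular, $(x,y)=1$ for $x,y\in F_v^\times$.
\item $N$ is the upper unipotent subgroup of $G$, and
\[
n(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix},\quad
n^-(u)=\begin{pmatrix}1&0\\u&1\end{pmatrix},\quad
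t(s)=\begin{pmatrix}s&0\\0&s^{-1}\end{pmatrix},\quad
\Bw(u)=\begin{pmatrix}0&u\\-u^{-1}&0\end{pmatrix}.
\]
\end{itemize}

\section{Preliminaries}\label{sec_pre}

\subsection{The symmetric cube and the Weil representation}

Take a symplectic space with Darboux coordinates $a,b,a^*,b^*$. The quadratic forms
\[
ab^*+3b^2,\qquad 3aa^*+bb^*,\qquad 3ba^*-\tfrac13b^{*2}
\]
are an $\mathfrak{sl}_2$-triple for the Poisson bracket. They integrate to a homomorphism $G\to\Sp_4$ over $\BZ[1/6]$ with weights $\pm3,\pm1$, which is therefore the symmetric cube. The invariant symplectic form on $\Sym^3$ is unique up to a scalar, and rescaling it has the same effect as changing $\psi$.

The Dynkin index of $\Sym^3$ is $10$, which is even, so the metaplectic double cover splits over $G(F_v)$; see \cite{BD01}. We obtain a representation $\omega_\psi$ of $G(F_v)$ in the Schr\"odinger model $\CS(F_v^2)$ \cite{Wei64}. The groups $G(F_v)$, $G(F)$ and, for $v\nmid 6$, $G(\Fo)$ are perfect, so splittings over them are unique. It follows that $\theta_\Phi$ is left $G(F)$-invariant, and that $\Phi_0:=1_{\Fo^2}$ is fixed by $G(\Fo)$ when $v\nmid6$ and $\psi_v$ is unramified.

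\begin{lem}\label{lem_weil}
For $\Phi\in\CS(F_v^2)$,
\begin{align*}
\omega_\psi(n(u))\Phi(a,b)&=\psi(3ub^2+3u^2ab+u^3a^2)\,\Phi(a,b+ua),\\
\omega_\psi(t(s))\Phi(a,b)&=\eta(s)|s|^2\,\Phi(s^3a,sb).
\end{align*}
\end{lem}

\begin{proof}
The flows of the first two quadratic forms lie in the Siegel parabolic subgroup. Hence the first formula holds up to a character of $u$, and the second holds with some character $\chi$ in place of $\eta$. The character of $u$ is invariant under $u\mapsto s^2u$, so it is trivial.

To find $\chi$, we use
\[
\Bw(1)n(u)\Bw(1)^{-1}=n(-u^{-1})\,t(u^{-1})\,\Bw(1)\,n(-u^{-1}).
\]
The operator $\omega_\psi(\Bw(1))$ is a constant times a Fourier transform, so both sides act by integral operators. We compare their kernels at the origin, ignoring positive factors. The left side gives the Weil index of $3ub^2+3u^2ab+u^3a^2$. This form is equivalent to $u$ times the norm form of $E_v$, so its Weil index is a constant times $\eta(u)$. The right side gives a constant times $\chi(u)^{-1}$. Thus $\chi=\eta$.
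\end{proof}

In particular,
\begin{equation}\label{eq_Iequiv}
I(a,\omega_\psi(n(u))\Phi)=\psi(3\delta u)\,I(a,\Phi).
\end{equation}

\subsection{The cubic cover and Hermitian matrices}\label{ssec_cover}

We first recall Kubota's construction, following \cite{Kub69} and \cite[Chapter 0]{KP84}. For $g\in\GL_2(E_w)$, let $[g]$ be the first non-zero entry of its bottom row. The cover $\wt\GL_2(E_w)$ consists of the pairs $(g,\zeta)$ with $\zeta\in\mu_3$, multiplied by means of the cocycle
\[
\Bc(g,h)=\left(\frac{[gh]}{[g]},\frac{[gh]}{[h]\det g}\right)_{\!w}.
\]
We write $g$ for $(g,1)$ and $\zeta$ for $(1,\zeta)$. The section $g\mapsto(g,1)$ is continuous on the open Bruhat cell. For finite $w\nmid3$, the cover splits over $\GL_2(\Fo_w)$ by
\begin{equation}\label{eq_kubota}
g=\begin{pmatrix}*&*\\x&y\end{pmatrix}\longmapsto
\begin{cases}(g,(x,y/\det g)_w)&\text{if }0<|x|_w<1,\\ (g,1)&\text{otherwise.}\end{cases}
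\end{equation}
The adelic cover is formed with respect to these splittings, and $\gamma\mapsto\prod_w(\gamma,1)$ splits it over $\GL_2(E)$. Over $E_v$ we use the product of the cocycles at the places $w\mid v$. The preimage of $G$ is denoted by $\wt G$, and the image of $G(\Fo_w)$ under \eqref{eq_kubota} by $K_w$. One reads off from $\Bc$ that $\Bc(n(u),g)=\Bc(g,n(u))=1$, and that the scalar matrices centralize $\wt G$. A function or a representation is \emph{genuine} if $\zeta$ acts by the scalar $\zeta$.

Let $\sigma(g)=\diag(1,-1)\,\overline g\,\diag(1,-1)$. By \eqref{eq_conj}, the rule $\sigma(g,\zeta)=(\sigma(g),\zeta^{-1})$ defines an automorphism of $\wt\GL_2(E_v)$. It preserves the splitting \eqref{eq_kubota} and, globally, the rational points. Hence $\wt G(E_v)$ acts on the preimage $\wt X_{\delta,v}$ of $X_\delta(F_v)$ by
\[
g\cdot x=g\,x\,\sigma(g)^{-1}.
\]
Interchanging the two columns identifies $X_\delta$ with the Hermitian matrices of determinant $-\delta$, and the action with $x\mapsto gx\,{}^t\overline g$. So the stabilizer $H_x$ of $x\in X_\delta(F)$ is a special unitary group, and all of them occur as $\delta$ and $x$ vary.

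The element $\zeta$ acts on $\wt X_{\delta,v}$ as multiplication by $\zeta^2$, so $\mu_3$ permutes each fiber simply transitively. Therefore the stabilizer of $(x,1)$ in $\wt G(\BA_E)$ maps isomorphically onto $H_x(\BA)$. This is the splitting used in Theorem \ref{thm_main}. It agrees with the rational splitting on $H_x(F)$. We write $\CP_x$ for the period over $H_x$.

The formula $(g\phi)(x)=\phi(g^{-1}\cdot x)$ makes $\CS(\wt X_{\delta,v})$ a genuine representation. The element $n(u)$ preserves Kubota's section, fixes $a$ and sends $z$ to $z+ua$, so
\begin{equation}\label{eq_Jequiv}
J(a,n(u)\phi)=\psi(\delta\tr u)\,J(a,\phi).
\end{equation}

\begin{lem}\label{lem_action}
Let $x=(a,z,d)\in X_\delta(F_v)$.
\begin{itemize}
\item[(1)] If $a\neq0$ and $s\in E_v^\times$, then
\[
t(s)\cdot(x,1)=\Big(\big(a/\Nm s,\ zs/\overline s,\ d\,\Nm s\big),\ (a,s)(\overline s,s\delta)\Big).
\]
\item[(2)] On the open set where $z\in E_v^\times$, a genuine function $\phi$ is smooth if and only if the following function is smooth:
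\[
\phi^\flat(x):=(a/\delta,z)^{-1}\phi(x)\quad(a\neq0),\qquad \phi^\flat(x):=\phi(x)\quad(a=0).
\]
\end{itemize}
\end{lem}

\begin{proof}
For (1), we have $\Bc(t(s),x)=(a,s)^{-1}$ and
\[
\Bc(t(s)x,t(\overline s^{\,-1}))=(\overline s,s\delta/a)=(a,s)^{-1}(\overline s,s\delta),
\]
where the last step uses \eqref{eq_conj}. For (2), the section $x\mapsto(x\Bw(1),1)\Bw(1)^{-1}$ is continuous where $z$ is invertible, and it equals $(x,\Bc(x,\Bw(1))^{-1})$. The cocycle is $(\overline z/a,\overline z/\delta)=(a/\delta,z)$ if $a\neq0$, and it is $1$ if $a=0$.
\end{proof}

At a good place, the basic function $\phi_0$ is the genuine function supported over $X_\delta(\Fo)$ that equals $1$ on the image of \eqref{eq_kubota}. It is fixed by $K_w$ for each $w\mid v$. Put $\chi(z)=(\varpi,z)$. By \eqref{eq_kubota} and \eqref{eq_conj}, on $X_\delta(\Fo)$ we have
\begin{equation}\label{eq_basic}
\phi_0(a,z,d)=\chi(z)^{\val a}\quad(0<|a|<1),\qquad \phi_0(a,z,d)=1\quad(|a|=1).
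\end{equation}

\subsection{Hecke algebras}\label{ssec_hecke}

Let $v\nmid6$ be finite, and put $s_k(Y)=\sum_{i=-k}^kY^i$. The Satake transform $h\mapsto\widehat h$ identifies the spherical Hecke algebra $\CH_v$ of $G(F_v)$ with $\BC[Y+Y^{-1}]$. Here $Y$ is the value at $t(\varpi)$ of the inducing character. Let $h_k\in\CH_v$ have transform $s_k$. Suppose that $\ell$ is a Whittaker functional on a smooth representation, for an unramified character of $N$, and that $e$ is a $G(\Fo)$-fixed vector. The Casselman--Shalika formula \cite{CS80} says that
\begin{equation}\label{eq_cs}
\ell(h_ke)=q^k\,\ell(t(\varpi^k)e).
\end{equation}

Now let $w\mid v$, and let $\varpi_w$ be the image of $\varpi$ in $E_w$. The double coset $K_wt(\varpi_w^{3k})K_w$ maps injectively to $G(E_w)$. It defines an operator $T_{k,w}$ on the $K_w$-fixed vectors of genuine representations, by summing over its cosets modulo $K_w$. The $T_{k,w}$ with $k\geq0$ form a basis of the spherical Hecke algebra $\wt\CH_w$, and the Satake transform identifies $\wt\CH_w$ with $\BC[Y+Y^{-1}]$ \cite{McN12}. We normalize it as follows: if a functional $\ell$ is $N$-invariant and $\ell\circ t(\varpi_w^3)=q_w^{-3}Y\ell$, then
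\begin{equation}\label{eq_satake}
\ell(he)=\widehat h(Y)\,\ell(e)
\end{equation}
for every $K_w$-fixed vector $e$. The Satake parameter $c_w$ of an unramified representation is the number for which each $h$ acts by $\widehat h(c_w)$.

Put $\chi_w(u)=(\varpi_w,u)_w$. This character is trivial on $\varpi_w$ and induces a character of order $3$ of $\kappa_w^\times$.

\begin{lem}\label{lem_hecke}
Let $k\geq1$.
\begin{itemize}
\item[(1)] $\widehat T_{k,w}=q_w^{3k}(s_k-q_w^{-1}s_{k-1})$.
\item[(2)] Let $\ell$ be a Whittaker functional on a smooth genuine representation, for an unramified character $\psi'$ of $E_w$, and let $e$ be $K_w$-fixed. Put $M_j=q_w^j\ell(t(\varpi_w^j)e)$. Then
\[
q_w^{-3k}\ell(T_{k,w}e)=M_{3k}+q_w^{-1}\Fg\,M_{3k-1},\qquad
\Fg:=\sum_{u\in\kappa_w^\times}\chi_w(u)^{-1}\psi'(u/\varpi_w).
\]
\end{itemize}
\end{lem}

\begin{proof}
The cosets in the double coset are represented by the following elements:
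\begin{itemize}
\item $t(\varpi_w^{-3k})$, and $n(u)t(\varpi_w^{3k})$ with $u\in\Fo_w/\varpi_w^{6k}\Fo_w$;
\item $\chi_w(u)^j\,n(u)t(\varpi_w^j)$ with $|j|<3k$, where $u$ has valuation $j-3k$ and is taken modulo $\varpi_w^{2j}\Fo_w$.
\end{itemize}
Only the root of unity in the second line needs an explanation. The relations
\[
n(u)=n^-(u^{-1})\Bw(u)n^-(u^{-1}),\quad n^-(y)t(s)=t(s)n^-(s^2y),\quad \Bw(u)t(s)=(s,u)_w^{-1}\Bw(u/s)
\]
hold in the cover. They show that $n(u)t(\varpi_w^j)$ lies in $\chi_w(u)^{-j}K_w\Bw(u\varpi_w^{-j})K_w$. Moreover, $\Bw(u\varpi_w^{-j})=\Bw(u_0)t(\varpi_w^{3k})$ for a unit $u_0$.

In \eqref{eq_satake}, an index $j$ with $|j|<3k$ contributes $(1-q_w^{-1})q_w^{3k}Y^{j/3}$ if $3\mid j$, and $0$ otherwise. The indices $\pm3k$ contribute $q_w^{3k}Y^{\pm k}$. This proves (1).

In (2), we have $M_j=0$ for $j<0$. For $0\leq j\leq3k-2$ the sum over $u$ vanishes, as one sees by translating $u$ by $\varpi_w^{-1}\Fo_w$. For $j=3k-1$ and $j=3k$, the sums over $u$ are $q_w^{6k-2}\Fg$ and $q_w^{6k}$.
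\end{proof}

Finally, let $\wt\CH_v=\bigotimes_{w\mid v}\wt\CH_w$. The homomorphism $\lambda:\wt\CH_v\to\CH_v$ is defined by
\[
\widehat{\lambda(h)}(Y)=\widehat h\big(Y^{[E_w:F_v]}\big),\qquad h\in\wt\CH_w .
\]

\section{Transfer of orbital integrals}\label{sec_transfer}

In this section $v$ is arbitrary. Let $C$ be the conic $\Nm\xi=\delta$, with the measure $\ud\xi$ determined by $\ud z=\ud\xi\ud(\Nm z)$. Where $\xi_+\neq0$, we have $\ud\xi=\ud\xi_-/|2\xi_+|$. The next lemma is where the choice of the field $E$ enters the transfer.

\begin{lem}\label{lem_morse}
The critical points of $P$ on $F_v$, and of $\delta\tr$ on $C(F_v)$, are the square roots of $\delta$ in $F_v$. Let $z_0$ be one of them. There are analytic coordinates $y$ near $b=-z_0$ and near $\xi=z_0$ in which both functions become
\[
Q_{z_0}(y):=2\delta z_0-3z_0y^2 .
\]
At $y=0$ we have $\ud b=\ud y$ and $\ud\xi=|2z_0|^{-1}\ud y$. If $v$ is good, each coordinate is a measure-preserving bijection from the residue disc of the critical point onto $\Fp$.
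\end{lem}

\begin{proof}
The first assertion is clear. We have
\[
P(-z_0+\beta)=2\delta z_0-3z_0\beta^2+\beta^3,\qquad
\delta\tr\xi=2\delta z_0-\frac{6\delta\xi_-^2}{z_0+\xi_+}.
\]
So we may take $y=\beta(1-\beta/3z_0)^{1/2}$ and $y=\xi_-(2z_0/(z_0+\xi_+))^{1/2}$, with the square roots near $1$.
\end{proof}

Call $f_0\in C_c^\infty(F_v)$ \emph{flat} if it vanishes near $0$ for finite $v$, or vanishes at $0$ with all its derivatives for Archimedean $v$. Let $\CO_v$ be the space of functions on $F_v^\times$ of the form
\begin{equation}\label{eq_germ}
f(a)=f_0(a)+\sum_{z_0^2=\delta}\int_{F_v}A_{z_0}(a,y)\,\psi\!\left(\frac{Q_{z_0}(y)}a\right)\ud y,
\end{equation}
where $f_0$ is flat and $A_{z_0}\in C_c^\infty(F_v^2)$. An integral of this shape is flat when its phase has no critical point on the support of the amplitude. Hence, after changing $f_0$, we may shrink the support of $A_{z_0}$ to any neighborhood of $(0,0)$ without changing $A_{z_0}(0,0)$.

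\begin{prp}\label{prp_germ}
\leavevmode
\begin{itemize}
\item[(1)] If $\Phi$ has compact support, then $I(\cdot,\Phi)$ has an expression \eqref{eq_germ} with $A_{z_0}(0,0)=I_{z_0}(\Phi)$. If $\phi$ has compact support, then $J(\cdot,\phi)$ has one with $A_{z_0}(0,0)=J_{z_0}(\phi)$.
\item[(2)] Given \eqref{eq_germ}, there are $\Phi$ and $\phi$ with $I(\cdot,\Phi)=f=J(\cdot,\phi)$ and $I_{z_0}(\Phi)=A_{z_0}(0,0)=J_{z_0}(\phi)$.
\end{itemize}
\end{prp}

\begin{proof}
For $\Phi$, part (1) follows from Lemma \ref{lem_morse} and a partition of unity in $b$. Reading the same change of variables backwards realizes the integrals in \eqref{eq_germ}, once the supports have been shrunk. A flat function is realized by $\Phi(a,b)=f_0(a)\psi(-P(b)/a)B(b)$, where $B\in C_c^\infty(F_v)$ has integral $1$.

Now let $\phi$ have compact support. For small $|a|$, put $\rho=(1+ad/\delta)^{1/2}\in F_v^\times$ on the support, and write $z=\rho\xi$ with $\xi\in C(F_v)$. Then $(a,\xi,d)$ are coordinates on $X_\delta$. For fixed $a\neq0$, the measure $\ud z$ is $|a|$ times the product measure in $(\xi,d)$. By Lemma \ref{lem_action}(2) and \eqref{eq_conj},
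\[
J(a,\phi)=\int_{C(F_v)}(a/\delta,\xi)\,A(a,\xi)\,\psi\!\left(\frac{\delta\tr\xi}a\right)\ud\xi,
\]
where
\[
A(a,\xi)=\int_{F_v}\phi^\flat(a,\rho\xi,d)\,\psi\!\left(\frac{\rho-1}a\,\delta\tr\xi\right)\ud d .
\]
The function $(\rho-1)/a$ is analytic in $(a,d)$ and equals $d/2\delta$ at $a=0$. Hence $A$ is smooth, and $A(0,z_0)=|2z_0|J_{z_0}(\phi)$. The symbol $(a/\delta,\xi)$ is locally constant in $\xi$, uniformly in $a$. It equals $1$ near $z_0$, since $z_0\in F_v^\times$ and $\xi/z_0$ is a cube there. Part (1) now follows from Lemma \ref{lem_morse}.

Conversely, every smooth $A$ supported near $(0,z_0)$ occurs: take
\[
\phi^\flat=A(a,\xi)\,B(d)\,\psi\big(-a^{-1}(\rho-1)\,\delta\tr\xi\big).
\]
A flat function is realized by $\phi(a,z,d)=|a|f_0(a)\psi(-\delta\tr z/a)B'(z)$, where $B'\in C_c^\infty(E_v)$ has integral $1$ and vanishes near $C(F_v)$. On the support of this function $|d|$ is comparable to $|a|^{-1}$. Since $f_0$ is flat, $\phi$ is a Schwartz function, and it vanishes near $a=0$.
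\end{proof}

Theorem \ref{thm_transfer} follows by applying (1) to the given function and (2) to the resulting expression. For the fundamental lemma we also need the following observation.

\begin{lem}\label{lem_singular}
If $v$ is finite and $I(\cdot,\Phi)=J(\cdot,\phi)$, then $\Phi$ and $\phi$ match.
\end{lem}

\begin{proof}
Let $a$ be a small square. By the Gauss integral, the term of $z_0$ in \eqref{eq_germ} is a non-zero constant times $|a|^{1/2}\psi(2\delta z_0/a)A_{z_0}(0,0)$. The two functions $\psi(\pm2\delta z_0/a)$ are linearly independent on the squares in any punctured neighborhood of $0$. So $f$ determines the numbers $A_{z_0}(0,0)$, and Proposition \ref{prp_germ}(1) applies.
\end{proof}

\section{Fundamental lemma}\label{sec_fl}

In this section $v$ is good. We write $a=\varpi^ra_0$ with $a_0\in\Fo^\times$, and $\epsilon=\eta(\varpi)$, so that $q\equiv\epsilon\bmod3$. By Lemma \ref{lem_singular}, it suffices to compare the regular orbital integrals.

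The character $\chi$ of $(\Fo_{E_v}/\varpi)^\times$ has order $3$ and is trivial on $\kappa^\times$. Since $\chi(z/\overline z)=\chi(z)^2$, it is non-trivial on the elements of norm one. Each residue disc of $C(\Fo)$ has volume $q^{-1}$. If $m\geq1$ and $f$ is a function on $\Fo_{E_v}/\varpi^m$, Hensel's lemma gives
\begin{equation}\label{eq_hensel}
q^m\int_{z\in\Fo_{E_v},\ \Nm z\equiv\delta\bmod\varpi^m}f(z)\ud z=\int_{C(\Fo)}f(\xi)\ud\xi .
\end{equation}

\subsection{Matching of unit elements}

\begin{lem}\label{lem_unit}
Let $r\geq1$, and let $\nu$ be a power of $\chi$, assumed non-trivial if $r=1$. Then
\[
\int_{C(\Fo)}\nu(\xi)\,\psi\!\left(\frac{\delta\tr\xi}a\right)\ud\xi=\int_{\Fo}\psi\!\left(\frac{P(b)}a\right)\ud b .
\]
\end{lem}

\begin{proof}
Let $r\geq2$. A residue disc on which the derivative of the phase is a unit contributes $0$. The other discs are those of the square roots of $\delta$ in $\Fo$. On them $\nu=1$, and the contributions to the two sides agree by Lemma \ref{lem_morse}.

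Let $r=1$, and put $e(y)=\psi(y/a)$ for $y\in\kappa$. Let $C_1$ be the set of elements of norm $\delta$ in $\Fo_{E_v}/\varpi$, and let $C_2$ be the corresponding set in the other \'etale quadratic $\kappa$-algebra. Each $b\in\kappa$ is the trace of exactly two points of $C_1\sqcup C_2$. Also $P(\tr\xi)=\tr\xi^3$ on both sets. Therefore
\[
2\sum_{b\in\kappa}e(P(b))=\sum_{\xi\in C_1\sqcup C_2}e\big(\delta\tr(\xi^3/\delta)\big),\qquad
\sum_{\xi\in C_1\sqcup C_2}e(\delta\tr\xi)=0 .
\]
The map $\xi\mapsto\xi^3/\delta$ permutes $C_2$, because $\#C_2=q+\epsilon$ is prime to $3$. It maps $C_1$ three-to-one onto the subset where $\chi=1$. Subtracting the second identity from the first gives
\[
2\sum_{b\in\kappa}e(P(b))=\sum_{\xi\in C_1}\big(\chi(\xi)+\chi(\xi)^2\big)\,e(\delta\tr\xi).
\]
The substitution $\xi\mapsto\overline\xi$ shows that $\chi$ and $\chi^2$ contribute equally.
\end{proof}

\begin{prp}\label{prp_unit}
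The functions $\Phi_0$ and $\phi_0$ match.
\end{prp}

\begin{proof}
Both orbital integrals are $0$ for $r<0$ and $1$ for $r=0$. For $r\geq1$, combine \eqref{eq_basic}, \eqref{eq_hensel} and Lemma \ref{lem_unit} with $\nu=\chi^r$.
\end{proof}

\subsection{Hecke elements in the Weil representation}

Define
\[
\Gamma(a):=\begin{cases}
\int_{\Fo}\psi(P(b)/a)\ud b&\text{if }r\geq1,\\
q^j&\text{if }r=-3j\text{ or }r=-3j-1,\ j\geq0,\\
q^j\,\Sigma(a)&\text{if }r=-3j-2,\ j\geq0,
\end{cases}
\qquad
\Sigma(a):=\sum_{b\in\kappa}\psi\!\left(\frac{b^3}{\varpi a_0}\right).
\]

\begin{lem}\label{lem_linear}
For $k\geq0$, we have $I(a,h_k\Phi_0)=(\epsilon/q)^k\,\Gamma(a)$ if $r\geq-3k$, and $I(a,h_k\Phi_0)=0$ otherwise.
\end{lem}

\begin{proof}
By \eqref{eq_Iequiv}, \eqref{eq_cs} and Lemma \ref{lem_weil}, the integral vanishes for $r<-3k$. For $r\geq-3k$ it equals
\[
(\epsilon/q)^k\int_{\varpi^{-k}\Fo}\psi(P(b)/a)\ud b .
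\]
On the shell $|b|=q^i$ with $i\geq1$, the measure-preserving substitution $b\mapsto b(1-3\delta b^{-2})^{1/3}$ replaces $P(b)$ by $b^3$. So the shell contributes its volume if $3i+r\leq0$, it contributes $q^{i-1}(\Sigma(a)-1)$ if $3i+r=1$, and it contributes $0$ if $3i+r\geq2$. Since $r\geq-3k$, the shells with $i>k$ are of the last kind. Adding the contribution of $\Fo$ gives $\Gamma(a)$.
\end{proof}

For $w\mid v$ and $j\geq0$, put $M_j(a)=q_w^jJ(a,t(\varpi_w^j)\phi_0)$. By \eqref{eq_Jequiv} and Lemma \ref{lem_hecke}, Theorem \ref{thm_fl} for $T_{k,w}$ with $k\geq1$ is the identity
\begin{equation}\label{eq_goal}
M_{3k}(a)+q_w^{-1}\Fg\,M_{3k-1}(a)=I\big(a,\lambda(q_w^{-3k}T_{k,w})\Phi_0\big),
\end{equation}
where $\Fg$ is formed with $\psi'(u)=\psi(\delta\tr_{E_w/F_v}u)$.

\subsection{Matching of Hecke elements at inert places}

\begin{prp}\label{prp_inert}
Theorem \ref{thm_fl} holds when $v$ is inert in $E$.
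\end{prp}

\begin{proof}
Here $q_w=q^2$, $\epsilon=-1$ and $\Sigma(a)=0$. Summing first over the cosets of $\kappa^\times$ in $\kappa_w^\times$ gives $\Fg=q\chi(\sqrt{-3})^{-1}=q$. So the left side of \eqref{eq_goal} is $M_{3k}+q^{-1}M_{3k-1}$.

By Lemma \ref{lem_action}(1) and \eqref{eq_conj}, we have $(t(\varpi^j)\phi_0)(a,z,d)=\phi_0(\varpi^{2j}a,z,\varpi^{-2j}d)$. Put $m=r+2j$. Then $M_j(a)$ is $0$ for $m<0$ and $1$ for $m=0$. For $m\geq1$, \eqref{eq_basic} and \eqref{eq_hensel} give
\[
M_j(a)=\int_{C(\Fo)}\chi(\xi)^m\,\psi(\delta\tr\xi/a)\ud\xi .
\]
If $r\leq0$, this is $1+q^{-1}$ when $3\mid m$, and $0$ otherwise. If $r\geq1$ and $j\in\{3k,3k-1\}$, it is $\Gamma(a)$ by Lemma \ref{lem_unit}, because $m=6k\pm1$ is prime to $3$ when $r=1$. Hence
\begin{equation}\label{eq_inert}
M_{3k}(a)+q^{-1}M_{3k-1}(a)=\begin{cases}
(1+q^{-1})\Gamma(a)&\text{if }r\geq1,\\
1+q^{-1}&\text{if }r=-3i,\ 0\leq i\leq2k-1,\\
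1&\text{if }r=-6k,\\
q^{-1}(1+q^{-1})&\text{if }r=-3i-1,\ 0\leq i\leq2k-2,\\
q^{-1}&\text{if }r=-6k+2,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

The Hecke element on the right side of \eqref{eq_goal} has transform $s_k(Y^2)-q^{-2}s_{k-1}(Y^2)$, and $s_k(Y^2)=\sum_{i=0}^{2k}(-1)^is_i(Y)$. Put $i_0=\max(0,\lceil-r/3\rceil)$. By Lemma \ref{lem_linear}, the right side is
\[
\Gamma(a)\left(\sum_{i=i_0}^{2k}q^{-i}-\sum_{i=i_0}^{2k-2}q^{-i-2}\right)
=\begin{cases}
(1+q^{-1})q^{-i_0}\Gamma(a)&\text{if }i_0<2k,\\
q^{-2k}\Gamma(a)&\text{if }i_0=2k,\\
0&\text{if }i_0>2k.
\end{cases}
\]
For $r=-3i$, $-3i-1$ and $-3i-2$ with $i\geq0$, the number $q^{-i_0}\Gamma(a)$ is $1$, $q^{-1}$ and $0$ respectively. So the right side agrees with \eqref{eq_inert}. Together with Proposition \ref{prp_unit}, this covers a basis of $\wt\CH_v$.
\end{proof}

\subsection{Matching of Hecke elements at split places}

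\begin{prp}\label{prp_split}
Theorem \ref{thm_fl} holds when $v$ splits in $E$.
\end{prp}

\begin{proof}
Write $z=(z_1,z_2)\in E_w\times E_{\overline w}=F_v\times F_v$, so that $\chi(z)=\chi_w(z_1/z_2)$. By Lemma \ref{lem_action}(1) with $s=(\varpi^{-j},1)$,
\[
(t(\varpi_w^j)\phi_0)(a,z,d)=\chi_w(a_0\delta)^j\,\phi_0\big(\varpi^ja,(\varpi^{-j}z_1,\varpi^jz_2),\varpi^{-j}d\big).
\]
Let $j\geq1$ and $m=r+j$. Then $M_j(a)$ is $0$ for $m<0$ and $\chi_w(a_0\delta)^j$ for $m=0$. For $m\geq1$, we apply \eqref{eq_hensel} and parametrize $C(\Fo)$ by $(\delta/u,u)$ to get
\[
M_j(a)=\chi_w(a_0\delta)^j\int_{\Fo^\times}\chi_w(\delta u)^m\,\psi\!\left(\frac{\delta(u+\varpi^{2j}\delta/u)}{\varpi^ma_0}\right)\ud u .
\]
The derivative of $u+\varpi^{2j}\delta/u$ is a unit, so the integral vanishes for $m\geq2$. For $m=1$ it equals $q^{-1}g(a)$, where
\[
g(a):=\sum_{u\in\kappa^\times}\chi_w(u)\,\psi\!\left(\frac u{\varpi a_0}\right).
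\]
We have $\Fg=\chi_w(a_0\delta)\overline{g(a)}$, $|g(a)|^2=q$ and $g(a)+\overline{g(a)}=\Sigma(a)$. Therefore
\[
M_{3k}(a)+q^{-1}\Fg\,M_{3k-1}(a)=\begin{cases}
1&\text{if }r=-3k,\\
q^{-1}\Sigma(a)&\text{if }r=-3k+1,\\
q^{-1}&\text{if }r=-3k+2,\\
0&\text{otherwise.}
\end{cases}
\]
The right side of \eqref{eq_goal} is $I(a,(h_k-q^{-1}h_{k-1})\Phi_0)$. By Lemma \ref{lem_linear}, it equals $q^{-k}\Gamma(a)$ for $-3k\leq r\leq-3k+2$ and $0$ otherwise. These are the same values, so the theorem holds for $h\in\wt\CH_w$, and likewise for $h\in\wt\CH_{\overline w}$.

It remains to treat products of the two kinds of elements. Both $T_{k,w}\phi_0$ and $T_{k,\overline w}\phi_0$ are invariant under $K_wK_{\overline w}$. Both are supported over the matrices whose largest entry has absolute value $q^{3k}$, and these form a single orbit by the Cartan decomposition. So the two functions are proportional. They have the same non-zero orbital integrals, so they are equal. Thus every element of $\wt\CH_{\overline w}$ acts on $\phi_0$ as the element of $\wt\CH_w$ with the same Satake transform, and the theorem holds on all of $\wt\CH_v$.
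\end{proof}

\section{Comparison of the relative trace formulae}\label{sec_global}

Global test functions are finite sums of pure tensors that are basic at almost all places. For such a function $\phi$ on the adelic cover of $X_\delta$, put
\[
\Theta_\phi(g):=\sum_{x\in X_\delta(F)}\phi(g^{-1}\cdot x).
\]
This is a genuine function of moderate growth on $G(E)\backslash\wt G(\BA_E)$. For a genuine cusp form $\wt f$, unfolding gives
\begin{equation}\label{eq_unfold}
\langle\Theta_\phi,\wt f\rangle=\sum_{x\in G(E)\backslash X_\delta(F)}\ \int_{H_x(\BA)\backslash G(\BA_E)}\phi(g^{-1}\cdot x)\,\overline{\CP_x(g\wt f)}\ud g .
\end{equation}
The two trace formulae are the expansions of $W(\theta_\Phi)$ and $\wt W(\Theta_\phi)$, where
\[
W(f):=\int_{F\backslash\BA}f(n(u))\psi(-3\delta u)\ud u,\qquad
\wt W(\wt f):=\int_{E\backslash\BA_E}\wt f(n(u))\psi(-\delta\tr u)\ud u .
\]

\subsection{Comparison of the geometric sides}

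\begin{prp}\label{prp_geom}
If $\Phi=\otimes\Phi_v$ and $\phi=\otimes\phi_v$ match at every place, then $W(\theta_\Phi)=\wt W(\Theta_\phi)$.
\end{prp}

\begin{proof}
For fixed $a\in F^\times$, the group $N(F)$ acts simply transitively on the pairs $(a,b)$. On the term $(0,b)$, the element $n(u)$ acts by $\psi(3ub^2)$. So Lemma \ref{lem_weil} and the product formula give
\[
W(\theta_\Phi)=\sum_{a\in F^\times}\prod_vI(a,\Phi_v)+\sum_{z_0\in F,\ z_0^2=\delta}\ \prod_vI_{z_0}(\Phi_v).
\]
Likewise, $N(E)$ acts simply transitively on the points of $X_\delta(F)$ with a given $a\neq0$, and they contribute $\prod_vJ(a,\phi_v)$ to $\wt W(\Theta_\phi)$. On the remaining points,
\[
n(u)\cdot(0,z,d)=(0,z,d+\tr(u\overline z)).
\]
There is one orbit for each $z$ of norm $\delta$. The character $\psi(\delta\tr u)$ is trivial on its adelic stabilizer only when $z=z_0\in F$, and then the orbit contributes $\prod_vJ_{z_0}(\phi_v)$. The two expansions agree term by term.
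\end{proof}

\subsection{Comparison of the spectral sides}

From now on, $\wt\CH_v$ acts on the linear side through $\lambda$. The functions $\theta_\Phi$ and $\Theta_\phi$ need not be square-integrable. We remove their growth with a Hecke operator, in the spirit of the regularization of S. Kudla and S. Rallis \cite{KR94}.

\begin{lem}\label{lem_decay}
Let $\Psi$ be $\theta_\Phi$ or $\Theta_\phi$, and let $w$ be an inert place at which the test function is basic. Let $h\in\wt\CH_w$ satisfy $\widehat h(1)=\widehat h(q_w)=0$. Then $h\Psi$ and all its derivatives are rapidly decreasing, with bounds continuous in the Archimedean components of the test function.
\end{lem}

\begin{proof}
A Siegel set consists of elements $g=t(s)g'$. Here $s$ is a positive real number bounded away from $0$, embedded diagonally at the Archimedean places, and $g'$ lies in a compact set. By Lemma \ref{lem_weil},
\[
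\theta_\Phi(g)=\omega_\psi(g)\Phi(0,0)+O(s^{-M})
\]
for every $M$. At the place $v$ below $w$, the main term lies in the principal series with Satake parameter $-q_v^{-1}$. So $h$ multiplies it by $\widehat h(q_w^{-1})=0$.

On the other side, $\Theta_\phi(g)$ is the sum of $(g'\phi)(s^2a,z,s^{-2}d)$ over $X_\delta(F)$. The terms with $a\neq0$ contribute $O(s^{-M})$. Poisson summation in $d$ for the other terms gives
\[
\Theta_\phi(g)=\sum_{z\in E,\ \Nm z=\delta}\ell_z(g\phi)+O(s^{-M}),\qquad \ell_z(\phi):=\int_\BA\phi(0,z,y)\ud y .
\]
The local factor of $\ell_z$ at $w$ is $N$-invariant, and $t(\varpi_w^3)$ multiplies it by $q_v^{-6}=q_w^{-3}$. The same holds for its translates by the Borel subgroup, because $t(\varpi_w^3)$ is central in the cover of the torus. By \eqref{eq_satake} and the Iwasawa decomposition, $h$ multiplies the main term by $\widehat h(1)=0$.

The error terms are bounded by Schwartz seminorms, and the derivatives of $\Psi$ are series of the same kind.
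\end{proof}

Fix a regular parameter $c$. The operator $T_{1,w}$ is bounded and self-adjoint on the spherical vectors in $L^2(G(F)\backslash G(\BA))$ and in the genuine part of $L^2(G(E)\backslash\wt G(\BA_E))$. So we may assume that all the numbers $\tau_w=\widehat T_{1,w}(c_w)$ are real; otherwise both statements of Theorem \ref{thm_main} are false.

Let $S$ be a finite set of places of $F$. We always assume that it contains the Archimedean places, the places above $6$, and those where $\psi$ is ramified or $c$ is undefined. When working with $X_\delta$, we also assume that $\delta$ is a unit outside $S$. In either $L^2$-space, let $L_c^S$ be the subspace of vectors that are spherical outside $S$ and satisfy $T_{1,w}f=\tau_wf$ for all $w$ outside $S$.

The space $L_c^S$ is cuspidal. Indeed, by the spectral decomposition \cite{MW95}, the continuous spectrum has no eigenvector of $T_{1,w}$, since the Satake parameter is non-constant on each line of unitary Eisenstein series. The residual spectrum consists of the constants on the linear side and of the cubic theta representations on the cover \cite{Kub69,KP84}. Their parameters are $q_w^{\pm1}$ at every unramified place, and regularity excludes this.

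Let $\Psi$ be $\theta_\Phi$ or $\Theta_\phi$, with a test function that is basic outside $S$. By regularity, there are an inert place $w_0$ outside $S$ and $h^\circ\in\wt\CH_{w_0}$ such that $\widehat{h^\circ}(1)=\widehat{h^\circ}(q_{w_0})=0$ and $\widehat{h^\circ}(c_{w_0})=1$. Let $\Psi_c^S$ be the orthogonal projection of $h^\circ\Psi$ to $L_c^S$. For every cusp form $f\in L_c^S$,
\begin{equation}\label{eq_proj}
\langle\Psi_c^S,f\rangle=\langle\Psi,f\rangle ,
\end{equation}
so $\Psi_c^S$ does not depend on $w_0$ or $h^\circ$. The projection commutes with the action of the group at the places in $S$. By Lemma \ref{lem_decay} and Sobolev's lemma, $\Psi_c^S$ is smooth, and its Fourier coefficients depend continuously on the Archimedean components of the test function.

\begin{thm}\label{thm_spectral}
Let $\Phi$ and $\phi$ be pure tensors that match at the places in $S$ and are basic outside $S$. Then
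\[
W\big((\theta_\Phi)_c^S\big)=\wt W\big((\Theta_\phi)_c^S\big).
\]
\end{thm}

\begin{proof}
Let $R_w$ exceed the norm of $(T_{1,w}-\tau_w)^2$ on both $L^2$-spaces. Exhaust the places of $E$ outside $S$ by increasing finite sets $S_j$, and put
\begin{equation}\label{eq_pj}
p_j=\prod_{w\in S_j}\big(1-R_w^{-1}(T_{1,w}-\tau_w)^2\big)^j .
\end{equation}
By the spectral theorem for commuting self-adjoint operators, $p_j$ converges strongly to the projection onto $L_c^S$. Since $p_j$ commutes with differential operators, $p_jh^\circ\Psi$ converges to $\Psi_c^S$ in every Sobolev norm, hence uniformly on compact sets. Theorem \ref{thm_fl} and Proposition \ref{prp_geom} give $W(p_jh^\circ\theta_\Phi)=\wt W(p_jh^\circ\Theta_\phi)$, and we let $j\to\infty$.
\end{proof}

\begin{lem}\label{lem_enlarge}
Suppose that a Fourier coefficient of $\Psi_c^S$ is non-zero at the identity, and let $S'\supset S$ be finite. Then the same coefficient of $(\Psi')_c^{S'}$ is non-zero, for the series $\Psi'$ of some compactly supported pure tensor that is basic outside $S'$.
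\end{lem}

\begin{proof}
Choose $w_0$ outside $S'$, and form \eqref{eq_pj} using only the places above $S'\setminus S$. Then $(p_j\Psi)_c^{S'}$ converges to $\Psi_c^S$ uniformly on compact sets, so the coefficient of $(p_j\Psi)_c^{S'}$ is non-zero for large $j$. By linearity we may pass to a pure tensor. By continuity we may take its Archimedean components to have compact support.
\end{proof}

\subsection{Comparison of the periods}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Assume (1). By \eqref{eq_proj}, we have $(\theta_\Phi)_c^S\neq0$ for some $\psi$, $\Phi$ and $S$. By strong approximation, after translating $\Phi$ at the places in $S$, we may assume that this function is non-zero at the identity. It is cuspidal, so $W((\theta_\Phi)_c^S)\neq0$ for some $\delta\in F^\times$. By Lemma \ref{lem_enlarge}, we may assume that $\delta$ is a unit outside $S$ and that $\Phi$ is a compactly supported pure tensor. Theorems \ref{thm_transfer} and \ref{thm_spectral} then give $\phi$ with $(\Theta_\phi)_c^S\neq0$. Hence $\Theta_\phi$ is not orthogonal to some irreducible genuine cuspidal $\wt\pi$ with parameter $c$. By \eqref{eq_unfold}, $\wt\pi$ is distinguished.

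Assume (2), and let $\CP_x(\wt f)\neq0$ with $x\in X_\delta(F)$ and $\wt f\in\wt\pi$. The orbit $G(\BA_E)\cdot x$ is open in $X_\delta(\BA)$. Its rational points form a single $G(E)$-orbit. This follows from the Hasse principle for Hermitian forms, because every element of norm one in $E$ is the determinant of a unitary matrix. So, for $\phi$ supported over this orbit, \eqref{eq_unfold} is the pairing of $\phi$ with a non-zero continuous function, and we can choose $\phi$ with $\langle\Theta_\phi,\wt f\rangle\neq0$.

Fix any $\psi$. As in the first part, we may arrange that the Fourier coefficient of $(\Theta_\phi)_c^S$ for a character $\psi(\tr mu)$ is non-zero at the identity. Here $m\in E^\times$ is a unit outside $S$, and $\phi$ is a compactly supported pure tensor.

To normalize the character, put $g_0=\diag(m,1)$, $g_1=\diag(1,\overline m)$ and $\delta'=\delta\,\Nm m$. The map $x\mapsto g_0xg_1$ identifies the adelic covers of $X_\delta$ and $X_{\delta'}$. It preserves the rational points and the basic functions outside $S$. It carries the action of $g$ to that of $g_0gg_0^{-1}$, since $g_1\sigma(g_0)$ lies over a scalar matrix. Thus the transported function $\phi'$ satisfies
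\[
\Theta_{\phi'}(g_0gg_0^{-1})=\Theta_\phi(g).
\]
Conjugation by $g_0$ preserves $K_w$ and fixes $t(\varpi_w^3)$ outside $S$, so it commutes with the projection to $L_c^S$. It takes $n(u)$ to $n(mu)$. Hence $(\Theta_{\phi'})_c^S$ has a non-zero coefficient for $\psi(\tr u)$. This coefficient is $\wt W$ for the pair $(\delta',\psi')$, where $\psi'(y)=\psi(y/\delta')$.

Applying Theorems \ref{thm_transfer} and \ref{thm_spectral} to $(\delta',\psi')$, we obtain $\Phi$ with $(\theta_\Phi)_c^S\neq0$. By \eqref{eq_proj}, some irreducible cuspidal $\pi$ with $c_E(\pi)=c$ has a non-zero theta period.
\end{proof}

\subsection{Regular parameters}

The local components of a cuspidal $\pi$ are unitary and generic, so $q_v^{-1}<|c_v(\pi)|<q_v$. Thus $c_E(\pi)$ fails to be regular only if $c_v(\pi)=\pm1$ at almost all inert places.

\begin{lem}\label{lem_regular}
If $\pi$ is not dihedral, then $c_E(\pi)$ is regular.
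\end{lem}

\begin{proof}
The adjoint lift $\Pi$ of $\pi$ is a self-dual cuspidal representation of $\GL_3(\BA)$ \cite{GJ78}. It is not isomorphic to $\Pi\otimes\eta$, since the central characters differ. For $\tau=\Pi\times\Pi$, $\Pi$ and $1$, the quotient $L^S(s,\tau)/L^S(s,\tau\otimes\eta)$ therefore has a pole of order $1$, $0$ and $1$ respectively at $s=1$ \cite{JS81,Sha81}. Only the inert places occur in these quotients.

Suppose that $c_v(\pi)=\pm1$ at all inert $v\notin S$. Then the trace $y_v$ of the Satake class of $\Pi_v$ is $3$ or $-1$, so $y_v^2-2y_v-3=0$. Up to bounded terms, the logarithms of the three quotients are the sums over inert $v$ of $2y_v^2q_v^{-s}$, $2y_vq_v^{-s}$ and $2q_v^{-s}$. Letting $s\to1^+$ gives $1-0-3=0$, a contradiction.
\end{proof}

\begin{prp}\label{prp_exist}
Infinitely many regular parameters satisfy the conditions of Theorem \ref{thm_main}.
\end{prp}

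\begin{proof}
Let $v$ be a split place with $q$ large, and choose $\psi$ of conductor $\Fp$ at $v$. The functions on $\Fo^2/\Fp^2$ form a $G(\Fo)$-stable subspace of $\CS(F_v^2)$, on which $G(\kappa)$ acts through the Weil representation of $\Sp_4(\kappa)$. The character of that representation has absolute value $q^{\dim\ker(g-1)/2}$ at $g$ \cite{How73}. On $G(\kappa)$, this is $q^2$ at $1$ and $q^{1/2}$ at the other unipotent elements. It is $1$ at the negatives of unipotent elements, and also at the elliptic elements because $3\nmid q+1$.

Let $\nu$ run over the characters of the non-split torus of $G(\kappa)$ with $\nu^2\neq1$, and let $\tau_\nu$ be the corresponding cuspidal representation of dimension $q-1$. The sum of the characters of the $\tau_\nu$ is $(q-1)^2$ at $1$. It is $O(q)$ at the remaining elements that are unipotent up to sign, $O(1)$ at the elliptic elements, and $0$ elsewhere. So the multiplicities of the $\tau_\nu$ in the Weil representation add up to $q+O(q^{1/2})$, and some $\tau_\nu$ occurs.

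A non-zero vector $\Phi_v$ in this copy of $\tau_\nu$ generates the irreducible supercuspidal representation $\pi_v$ compactly induced from $\tau_\nu$. Choose the other components of $\Phi$ so that exactly one rational point contributes to $\theta_\Phi(1)$. Then $\theta_\Phi$ is non-zero and cuspidal. Hence some cuspidal $\pi$ with component $\pi_v$ has a non-zero theta period.

Suppose that $c_E(\pi)$ is not regular. By Lemma \ref{lem_regular}, $\pi$ is dihedral, so $\Ad(\pi)=\eta_{L/F}\boxplus\mathrm{Ind}_L^F\mu$ for a quadratic extension $L$ and a Hecke character $\mu$. The place $v$ does not split in $L$, so $L\neq E$. The character $\mu^2$ is trivial at almost all primes of $L$ of degree one over $F$ that are inert in $LE$. Therefore $L(s,\mu^2)/L(s,\mu^2\eta_{LE/L})$ has a pole at $s=1$, and $\mu^2=1$. But inertia at $v$ acts in the adjoint of the parameter of $\pi_v$ through $\nu$, $1$ and $\nu^{-1}$, and $\nu^2\neq1$. This contradiction shows that $c_E(\pi)$ is regular.

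Finally, $c_E(\pi)$ determines the base change of $\Ad(\pi)$ to $E$ \cite{JS81}, which is ramified above $v$. Letting $v$ vary gives infinitely many parameters.
\end{proof}

\end{document}
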